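\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cB}{\mathcal B}
\newcommand{\sm}{\smallsetminus}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Gaudin subalgebras beyond the wonderful model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The limits of spans of Gaudin hamiltonians of a finite Coxeter group are known to form a De Concini--Procesi wonderful model. We describe, for every finite Coxeter group, all abelian subalgebras in degree one of the holonomy Lie algebra. They are built recursively, along reflection subgroups, from planes and from Gaudin hamiltonians of three kinds. We deduce an intrinsic characterization of the wonderful model, the maximal dimension of such a subalgebra in every type, and a construction of all Gaudin subalgebras of type $B_n$.
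\end{abstract}
\maketitle

\section{Introduction}\label{sec-1}
Let $\Delta\subset V^*$ be the set of positive roots of an irreducible finite Coxeter group $G$ of rank $r$, acting on a complex vector space $V$. Call a \emph{pencil} the set of all roots in the plane spanned by two roots. Kohno's holonomy Lie algebra $\ft_\Delta$ \cite{Kohno} has generators $t_\alpha$, $\alpha\in\Delta$, and relations
\[
\Big[t_\alpha,\sum_{\beta\in X}t_\beta\Big]=0,\qquad \alpha\in X,\quad X\text{ a pencil}.
\]
We identify the span $\ft^1_\Delta$ of the generators with the space of functions on $\Delta$. The central element $C_\Delta=\sum t_\alpha$ is the constant function $1$. By an \emph{abelian subalgebra} we always mean one contained in $\ft^1_\Delta$. Those of dimension $r$ are the \emph{Gaudin subalgebras}. The basic examples are the spans of Gaudin hamiltonians
\[
G(z)=\Big\{\sum_{\alpha\in\Delta}\frac{\alpha(w)}{\alpha(z)}\,t_\alpha,\ w\in V\Big\},
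\]
with $z$ outside the reflection hyperplanes. These and their limits are called \emph{principal}; the limits were first studied by Vinberg \cite{Vinberg}.

Aguirre, Felder and Veselov proved the following.
\begin{enumerate}
\item[(i)] For every $\Delta$, the principal Gaudin subalgebras form a smooth subvariety of $\mathrm{Gr}(r,\ft^1_\Delta)$, isomorphic to the De Concini--Procesi model $\bar{\mathcal M}_\Delta$ of \cite{dCP}. This is the main theorem of \cite{AFV2}.
\item[(ii)] In type $A$ the principal Gaudin subalgebras are exactly the abelian subalgebras of maximal dimension \cite{AFV1}.
\end{enumerate}
Statement (i) is related to the comparison of wonderful and tropical compactifications \cite{FS}, and has a trigonometric analogue due to Ilin and Rybnikov \cite{IR}. Statement (ii) fails in other types. The last section of \cite{AFV2}, which reports on Aguirre's thesis, exhibits non-principal Gaudin subalgebras of type $B_n$ and leaves open whether a recursion produces all of them. It also records that the maximal dimension is $r$ in types $A$, $B$, $I_2(m)$ and larger in all other types. The aim of this paper is to extend the description from the principal subalgebras to all abelian subalgebras.

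A \emph{subsystem} of $\Delta$ is the set of roots of a reflection subgroup, not necessarily parabolic and possibly trivial. A \emph{model} of $\Delta$ is one of the following families of linear forms $(\bar\alpha)_{\alpha\in\Delta}$:
\begin{enumerate}
\item the \emph{standard} model $\bar\alpha=\alpha$;
\item in types $H_3$, $H_4$, the \emph{conjugate} model, obtained by applying $\sqrt5\mapsto-\sqrt5$ to the coordinates of the roots in a basis of simple roots;
\item in types $B_n$, $D_n$, the \emph{folded} model $e_i\pm e_j\mapsto e_i-e_j$, $e_i\mapsto e_i$. For $D_4$ there are three of these, related by triality.
\end{enumerate}
A \emph{layer} over a proper subsystem $\Psi$ is a space of functions vanishing on $\Psi$, of one of two kinds:
\begin{enumerate}
\item[(P)] the span of $\sum_{\alpha\notin\Psi}t_\alpha$ and one function that is constant on $X\sm\Psi$ for every pencil $X$ meeting $\Psi$;
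\item[(G)] for a model and a vector $z$ with $\Psi=\{\alpha:\bar\alpha(z)=0\}$, the space
\[
\Big\{\sum_{\alpha\notin\Psi}\frac{\bar\alpha(w)}{\bar\alpha(z)}\,t_\alpha,\quad \bar\beta(w)=0\text{ for all }\beta\in\Psi\Big\}.
\]
\end{enumerate}
Our main result is:

\begin{theorem}\label{t-1}
Let $\Delta$ be any irreducible finite Coxeter root system. A subspace $\fa\subset\ft^1_\Delta$ is abelian if and only if there are a proper subsystem $\Psi$ and a layer $\fb$ over $\Psi$ such that
\begin{enumerate}
\item[(a)] $\fa\subset\fb\oplus\ft^1_\Psi$;
\item[(b)] on each pencil with at least two roots in $\Psi$, the restriction of $\fa$ has dimension at most one modulo constants.
\end{enumerate}
\end{theorem}

The restriction of $\fa$ to each irreducible component $\Psi_i$ of $\Psi$ is abelian in $\ft_{\Psi_i}$, so the theorem can be iterated. In types $A$, $D$, $E$, $H$ this is all that (b) says. In these types the abelian subalgebras are therefore exactly the subspaces of the sums $\fb\oplus\fa_1\oplus\dots\oplus\fa_k$, with $\fb$ a layer and $\fa_i$ abelian in $\ft_{\Psi_i}$. In types $B_n$ and $F_4$, (b) adds one condition for each pencil of type $B_2$ with exactly two roots in $\Psi$.

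Call a subalgebra \emph{regular} if it contains an element with pairwise distinct coefficients. The wonderful model can then be defined without reference to the Gaudin hamiltonians.

\begin{theorem}\label{t-reg}
Let $r\geq3$. A regular abelian subalgebra of dimension at least $3$ is contained in some $G(z)$ or, in type $H$, in its analogue for the conjugate model. The closure of the set of regular Gaudin subalgebras is $\bar{\mathcal M}_\Delta$, except in type $H$, where it is the union of two distinct copies of $\bar{\mathcal M}_\Delta$. Each copy is an irreducible component of the variety of all Gaudin subalgebras.
\end{theorem}

\begin{theorem}\label{t-dim}
In the types where it exceeds the rank, the maximal dimension $d(\Delta)$ of an abelian subalgebra is
\[
\begin{array}{c|ccccccc}
\Delta&D_n&E_6&E_7&E_8&F_4&H_3&H_4\\ \hline
d(\Delta)&\lfloor 3n/2\rfloor-1&7&10&12&5&4&6
\end{array}
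\]
\end{theorem}

We do not attempt an irredundant list of the other components of the Gaudin variety in general.

The proofs treat an abelian subalgebra as a configuration of points with prescribed collinearities. Our modules and classes are adapted from Gallai's theory of edge colourings of complete graphs \cite{Gallai}, and the deletion of a vertex in Proposition \ref{p-A} follows the pattern of the proof of his theorem in \cite{GS}. For other extensions of Gallai colourings see \cite{Adin,Chun}.

Section \ref{sec-2} introduces configurations and reduces Theorem \ref{t-1} to Theorem \ref{t-2}. The latter is proved for types $A$, $D$ in Section \ref{sec-3}, for type $E$ in Section \ref{sec-4}, and for the remaining types in Section \ref{sec-5}. Section \ref{sec-6} contains the proofs of Theorems \ref{t-reg} and \ref{t-dim}. We conclude with the recursion for $B_n$.

\section{Point configurations}\label{sec-2}
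Roots are taken up to sign, except when we add them or apply a linear map. We write $\gen A$ for the subsystem generated by a set $A$ of roots and $G_A$ for its reflection group.

\subsection{Configurations and modules}
\begin{lemma}\label{l-comm}
Elements $x,y\in\ft^1_\Delta$ commute if and only if the functions $1,x,y$ are linearly dependent on every pencil.
\end{lemma}
\begin{proof}
Two roots lie in a unique pencil, so $\Lambda^2\ft^1_\Delta=\bigoplus_X\Lambda^2\mathbb C^X$. Dividing by the relations gives $\ft^2_\Delta=\bigoplus_X\Lambda^2(\mathbb C^X/\mathbb C1)$.
\end{proof}

A \emph{configuration} is a map $p\colon\Delta\to\mathbb P(U)$, with $\dim U\geq3$, that sends every pencil into a line. We call $p(\alpha)$ the \emph{value} of $\alpha$, and also regard it as a one-dimensional subspace of $U$. A root is \emph{off} a projective subspace if its value does not lie in it. By Lemma \ref{l-comm}, an abelian subalgebra $\fa\ni C_\Delta$ of dimension at least $3$ defines a configuration in $\mathbb P(\fa^*)$, with $p(\alpha)$ spanned by the evaluation $\mathrm{ev}_\alpha$.

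A \emph{module} is a subsystem $\Psi$ such that $p$ is constant on $X\sm\Psi$ for every pencil $X$ meeting $\Psi$.

\begin{lemma}\label{l-mod}
If $p$ is constant on $X\sm\gen A$ for every pencil $X$ meeting $A$, then $\gen A$ is a module. In particular, a union of modules generates a module, and so does the set of roots off a projective subspace.
\end{lemma}
\begin{proof}
The reflections in $A$, hence all of $G_A$, preserve $p$ outside $\gen A$, and every root of $\gen A$ is $G_A$-conjugate to one in $A$. For the last assertion, a line not contained in a subspace meets it in at most one point.
\end{proof}

A configuration on an irreducible system is \emph{wide} if, for every line $L$, the roots off $L$ generate the system. A \emph{lift} of $p$ in a given model is a linear map $\varphi$ from the span of the $\bar\alpha$ to $U$ with $\varphi(\bar\alpha)\in p(\alpha)$ for all $\alpha$.

In each model the forms $\bar\alpha$ are nonzero, those of a pencil span at most a plane, and the roots killed by a linear map form a subsystem. Hence the roots killed by a nonzero lift form a proper module. If $p$ is wide, such a lift has rank at least $3$.

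\begin{theorem}\label{t-2}
A wide configuration has a nonzero lift in some model.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t-1}]
A layer is constant on $X\sm\Psi$ if the pencil $X$ meets $\Psi$. If $X$ misses $\Psi$, the restriction of the layer to $X$ has dimension at most two and contains $1$. So (a) and (b) imply that $\fa$ is abelian.

Conversely, let $\fa$ be abelian. Then (b) holds for any $\Psi$. We may assume $C_\Delta\in\fa$, and also $\dim\fa\geq3$, since otherwise $\fa$ is a layer over $\emptyset$. If $p$ is not wide, the roots off some line generate a proper module $\Psi$, and (a) holds with a layer of kind (P).

If $p$ is wide, let $\varphi$ be a nonzero lift. For $x\in\fa$ define $w_x$ by $\bar\alpha(w_x)=\varphi(\bar\alpha)(x)$, and put $z=w_{C_\Delta}$. Then $\varphi(\bar\alpha)=\bar\alpha(z)\mathrm{ev}_\alpha$, that is, $\bar\alpha(w_x)=\bar\alpha(z)x(\alpha)$. This gives (a) with a layer of kind (G).
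\end{proof}

\subsection{Simply laced systems}
Until the end of Section \ref{sec-4} all systems are simply laced, and lifts are standard unless called folded. Two distinct non-orthogonal roots are \emph{adjacent}; they generate a \emph{triangle}, a pencil with three roots. Two triangles with one common root generate a system $A_3$. We picture it as the edges of a complete graph on four vertices, and call the remaining edge the \emph{sixth root}.

The Weyl group of an irreducible system $\Theta$ is transitive on roots. We use this constantly in the following form:
\begin{equation}\label{e-stable}
\text{\emph{a non-empty set stable under the reflections in a generating set is all of $\Theta$.}}
\end{equation}
For example, the complement of a proper subsystem generates $\Theta$. In particular, the roots not orthogonal to a given non-empty subsystem generate $\Theta$.

A subsystem $\Psi$ is a module exactly when $G_\Psi$ preserves $p$ outside $\Psi$. Intersections of modules, components of modules and modules of modules are again modules. Let $M_\Theta(A)$ be the smallest module of $\Theta$ containing $A$. A root $\alpha$ is \emph{full} in $\Theta$ if $M_\Theta(\alpha)=\Theta$. Note that $M_\Theta(A)$ contains every $G_A$-orbit in $\Theta$ on which $p$ is not constant. A nonzero lift cannot vanish on a full root. So if there is a full root, a nonzero lift is unique up to a scalar.

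A triangle is \emph{active} at one of its roots if the other two have different values. A non-constant triangle is either \emph{scalene}, and active at all its roots, or has two \emph{legs} of equal value, at which it is active, and a \emph{base}. A module containing $\alpha$ contains every triangle active at $\alpha$.

Two roots are \emph{linked} if they lie in a triangle active at both. The equivalence classes generated by this relation are called \emph{classes}. By Lemma \ref{l-mod} each class generates a module. So the class of a full root consists of full roots and generates the system.

An irreducible $\Theta$ is \emph{degenerate} if the roots off some point do not generate it.

\begin{lemma}\label{l-top}
Let $\Theta$ be non-degenerate.
\begin{enumerate}
\item[(i)] There is a largest proper module $\Psi(\Theta)$. Its complement is the set of full roots.
\item[(ii)] Any configuration that agrees with $p$ on the full roots is non-degenerate and has the same full roots.
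\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that two proper modules $N,N'$ generate $\Theta$. Put $A=N\sm N'$, $A'=N'\sm N$ and $O=\Theta\sm(N\cup N')$. If $\beta\in A$ and $\beta'\in A'$ are adjacent, the third root of their triangle is in $O$ and the three values coincide. Let $E_x$ be the set of roots of value $x$ that occur in such pairs $\beta,\beta'$. Some $E_x$ is non-empty, since otherwise $\gen A\subset N$ would be stable under the reflections in $N\cup N'$.

We claim that each $E_x$ is stable under $s_\gamma$ for $\gamma\in(N\cup N')\sm E_x$. Let $\beta,\beta'\in E_x$ be a pair as above and let $\gamma$ be adjacent to $\beta$. Then $\gamma\notin A'$. If $\gamma\in N\cap N'$, then $s_\gamma$ preserves $A$, $A'$ and the values on them. If $\gamma\in A$, then $\gamma\perp\beta'$, so $s_\gamma\beta$ is adjacent to $\beta'$. Moreover $s_\gamma\beta\notin N\cap N'$, because otherwise the previous case would give $\gamma\in E_x$. Thus $s_\gamma\beta\in E_x$, proving the claim.

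Fix $x$ with $E_x\neq\emptyset$. By the claim and \eqref{e-stable}, $E_x$ generates $\Theta$, and then $E_y=\emptyset$ for $y\neq x$. The set of roots of $O$ off $x$ is stable under the reflections in $N\cup N'$. Indeed, these preserve its values, and a root of $O$ reflected out of $O$ is the third root of a pair as above. So this set is empty. Hence the reflections in all roots off $x$ preserve $E_x\neq\Theta$, and $\Theta$ is degenerate. This contradiction and Lemma \ref{l-mod} prove (i).

(ii) For any point $x$, the full roots off $x$ form a $G_{\Psi(\Theta)}$-stable set which generates $\Theta$ together with $\Psi(\Theta)$. By \eqref{e-stable} it generates $\Theta$ by itself. So the new configuration is non-degenerate. It has the same modules containing $\Psi(\Theta)$, so $\Psi(\Theta)$ is again its largest proper module.
\end{proof}

By Lemmas \ref{l-mod} and \ref{l-top}, $\Theta$ is non-degenerate exactly when it has two full roots with different values. It is then wide if the values of the full roots are not collinear. Otherwise we call $\Theta$ \emph{narrow}, and the line spanned by these values is \emph{the line of} $\Theta$.

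\section{The case of types $A$ and $D$}\label{sec-3}
\subsection{Type $A$}
Here the roots are the edges of a complete graph. A set of roots generates if it forms a connected spanning subgraph. A lift is a family of vectors $v_a$, up to translation, with $v_a-v_b\in p(ab)$. A \emph{tetrahedron} is a subsystem of type $A_3$ with an injective lift. Its triangles are scalene, so all its roots are full in it.

\begin{prop}\label{p-A}
Theorem \ref{t-2} holds in type $A$.
\end{prop}
\begin{proof}
We first find a tetrahedron of full roots. Choose one vertex in each connected component of the spanning subgraph formed by the largest proper module. These vertices span a wide subgraph, whose edges are full in the whole graph. Let $S$ be a minimal wide set of chosen vertices and let $o\in S$.

For some line $L$, the edges of $S\sm o$ off $L$ form a graph with components $K_1,\dots,K_m$, $m\geq2$. These are modules of $S\sm o$, so all edges between $K_i$ and $K_j$ have the same value $p_{ij}\in L$. As $S$ is wide, the values of the edges at $o$ are not collinear, and there are $k_i\in K_i$ with $q_i=p(ok_i)\notin L$.

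The values of the edges from $o$ to $K_j$ lie on the line $q_ip_{ij}$, which is therefore also the line $q_jp_{ij}$. So this line contains the values of all edges from $o$ to $K_i\cup K_j$. If an edge from $o$ to $K_j$ had a value $u\in L$, then $p_{ij}=u$ for all $i\neq j$, and all values at $o$ would lie on the line $uq_j$. Hence all edges at $o$ are off $L$.

Three non-collinear values at $o$ must come from three different components, and we may take them to be $q_1,q_2,q_3$. Their plane contains the distinct points $p_{12},p_{13}$, hence $L$. Let $f$ be a linear form defining $L$ in this plane. Put $v_o=0$ and choose $v_{k_i}\in q_i$ with $f(v_{k_i})=1$. This is an injective lift on $S_0=\{o,k_1,k_2,k_3\}$.

Now let $k\notin S_0$. The four affine lines $v_i+p(ki)$, $i\in S_0$, are pairwise coplanar but do not lie in one plane. So either they are parallel, which means that $p(ki)$ is independent of $i$, or they pass through a point $v_k$. Let $S_1$ consist of $S_0$ and the vertices of the second kind.

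For $k,l\in S_1\sm S_0$ with $v_k\neq v_l$, choose $i,j\in S_0$ with $v_k,v_l,v_i,v_j$ affinely independent. Then
\[
p(kl)\subset\mathrm{span}(v_k-v_i,v_l-v_i)\cap\mathrm{span}(v_k-v_j,v_l-v_j)=\mathbb C(v_k-v_l).
\]
So $v$ is a lift on $S_1$. For $k\notin S_1$ and $l\in S_1$, the line $v_l+p(kl)$ is coplanar with each of the four parallel lines, hence parallel to them. Thus $S_1$ spans a module. It contains a full root, so it is the whole graph.
\end{proof}

\subsection{Type $D$}
Let $n\geq4$ and $e_{-a}=-e_a$, and write $p(a,b)=p(e_a-e_b)$ for $a\neq\pm b$. If $p(i,j)\neq p(i,-j)$, let $L_{ij}$ be the line through these two points. Two lines $L_{ij}$, $L_{ik}$ always meet. Indeed, $p(j,k)$ lies both on a line through $p(i,j),p(i,k)$ and on a line through $p(i,-j),p(i,-k)$, and these would otherwise be skew. Call four indices $i,j,k,l$ \emph{twisted} if $L_{ij},L_{ik},L_{il}$ are defined and have no common point.

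\begin{lemma}\label{l-tw}
Suppose that $1,2,3,4$ are twisted.
\begin{enumerate}
\item[(i)] After changing the sign of $e_4$ if necessary, $p(i,\pm j)=p(k,\pm l)$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$. These values are the six vertices of a complete quadrilateral.
\item[(ii)] The subsystem $D_4$ on these indices is a module.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $P_j^\pm=p(1,\pm j)$. The lines $L_{12},L_{13},L_{14}$ form a triangle with vertices $A=L_{12}\cap L_{13}$, $B=L_{12}\cap L_{14}$, $C=L_{13}\cap L_{14}$. Consider the eight triples $(P_2^\pm,P_3^\pm,P_4^\pm)$. If two opposite triples were both non-collinear, their corresponding sides would meet in the values of a triangle of roots, which are collinear. By Desargues' theorem the three lines would be concurrent. So each opposite pair contains a collinear triple.

Suppose that two collinear triples differ in one sign, say $(P_2^+,P_3^+,P_4^\pm)$. Then $P_2^+=P_3^+=A$ or $(P_2^+,P_3^+)=(B,C)$. Consider the opposite triples $(P_2^+,P_3^-,P_4^\epsilon)$ and $(P_2^-,P_3^+,P_4^{-\epsilon})$. In the first case one of them is collinear only if $P_4^\epsilon=C$ or $P_4^{-\epsilon}=B$. In the second case the same holds with $B$ and $C$ exchanged. Since $P_4^+\neq P_4^-$, this cannot hold for both signs $\epsilon$.

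So the collinear triples are exactly those of one parity, and we may assume that the product of their signs is $+$. The six points are then the vertices of a complete quadrilateral. The point $p(2,3)$ is the intersection of the lines $P_2^+P_3^+$ and $P_2^-P_3^-$, which is $P_4^+$. The other values are found in the same way.

(ii) Let $5$ denote any other index. Suppose that $L_{15}$ is defined. It misses one of $A,B,C$, say $C$, so $1,3,4,5$ are twisted. Applying (i), with a suitable sign of $e_5$, gives $p(i,\pm5)=p(i,\pm2)$ for $i=1,3,4$. But then $p(2,-5)$ lies on $L_{21}$, $L_{23}$ and $L_{24}$, which by (i) are our three non-concurrent lines.

So, by symmetry, $p(i,5)=p(i,-5)=:y_i$ for $i\leq4$. If $y_i\neq y_j$, the line $y_iy_j$ is $L_{ij}$. As $L_{ij}\neq L_{ik}$, the $y_i$ are all equal or all distinct. In the latter case they lie both on $L_{12}=L_{34}$ and on $L_{13}=L_{24}$, which is impossible.
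\end{proof}

\begin{prop}\label{p-D}
Theorem \ref{t-2} holds in type $D$.
\end{prop}
\begin{proof}
Let $\Psi$ be the largest proper module. Enlarge $U$ and replace $p$ on $\Psi$ by a constant outside the span of the old values. By Lemma \ref{l-top} the new configuration is wide and has the same $\Psi$. The roots outside $\Psi$ generate, so any lift of it, in either model, has its image in the span of the old values. It therefore vanishes on $\Psi$ and is a lift of $p$. So we may assume that $p$ is constant on $\Psi$.

If there are twisted indices, then $n=4$ by Lemma \ref{l-tw}(ii). By Lemma \ref{l-tw}(i), there is an orthonormal basis $f_1,\dots,f_4$ of vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with $p(f_i+f_j)=p(f_i-f_j)$. The induced configuration on $A_3$ is a complete quadrilateral, hence wide. Proposition \ref{p-A} gives a folded lift.

Otherwise, for each $i$ the lines $L_{ij}$ have a common point. Choose one and call it $p(i,-i)$. This defines a configuration on the complete graph with vertices $\pm1,\dots,\pm n$. It is wide, because $G$ is transitive on the vertices. Let $(v_a)$ be a nonzero lift with $\sum v_a=0$. Then $(v_{-a})$ is another one, so $v_{-a}=\epsilon v_a$ with $\epsilon=\pm1$. The map $e_i\mapsto v_i$ defines a standard lift if $\epsilon=-1$ and a folded lift if $\epsilon=1$.
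\end{proof}

\begin{lemma}\label{l-tet}
Let $\Theta$ be wide, of type $A$ or $D$. Then it contains a tetrahedron $T$ with $M_\Theta(T)=\Theta$. For any such $T$:
\begin{enumerate}
\item[(i)] $p$ is non-constant on the $G_T$-orbit of every root of $\Theta$ not orthogonal to $T$;
\item[(ii)] either the lift on $T$ extends to $\Theta$, or $T$ lies in a subsystem $D_4$ with an injective folded lift.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ be a nonzero lift in some model; its rank is at least $3$. If it is standard, take a root $\gamma_1$ not killed by $\varphi$. The roots not orthogonal to $\gamma_1$ span, so we can choose $\gamma_2,\gamma_3$ among them with $\varphi(\gamma_1),\varphi(\gamma_2),\varphi(\gamma_3)$ independent. If it is folded, take four indices on which it is injective. Either way we get a subsystem $T$ of type $A_3$ on which $\varphi$ is injective.

For any such $T$, the span of the forms $\bar\beta$ in a non-trivial $G_T$-orbit contains the forms of $T$. So $\varphi$ does not map it into a single value. This gives (i), and hence $M_\Theta(T)=\Theta$.

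Conversely, let $T$ be a tetrahedron with $M_\Theta(T)=\Theta$. Then $\varphi$ does not vanish on $T$. In the folded case $T$ involves four indices, since its six values are distinct. By uniqueness of lifts on $T$, $\varphi$ is injective on $T$. This gives (i) and (ii).
\end{proof}

\section{The case of type $E$}\label{sec-4}
\subsection{Reduction to small rank}
\begin{prop}\label{p-small}
If $\Delta$ is simply laced and wide, then some wide irreducible subsystem of rank at most $5$ contains a full root of $\Delta$.
\end{prop}

Assume throughout this subsection that this is false, and let $K$ be the class of a full root. Thus $K$ generates $\Delta$, and no irreducible subsystem of rank at most $5$ meeting $K$ is wide. A \emph{cell} is a pair $(\Theta,\alpha)$, where $\Theta$ is a narrow subsystem of rank at most $4$ and $\alpha\in K$ is full in $\Theta$. For example, a scalene triangle meeting $K$ gives cells.

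\begin{lemma}\label{l-move}
Let $(\Theta,\alpha)$ be a cell with line $L$, and let $\beta$ be a root off $L$ adjacent to $\alpha$. Suppose that $p$ is not constant on $G_\Theta\beta$. Then $(s_\beta\Theta,s_\beta\alpha)$ is a cell with line $L$, and $s_\beta$ maps the full roots of $\Theta$ to those of $s_\beta\Theta$, preserving their values.
\end{lemma}
\begin{proof}
Let $\Theta'=\gen{\Theta,\beta}$. Since $M_{\Theta'}(\Theta)=\Theta'$, the full roots of $\Theta$ are full in $\Theta'$. So $\Theta'$ is non-degenerate, hence narrow with line $L$, and $\beta\in\Psi(\Theta')$. Thus $p\circ s_\beta=p$ on the full roots of $\Theta$, and Lemma \ref{l-top}(ii) applies. Finally, $s_\beta\alpha$ is linked to $\alpha$.
\end{proof}

\begin{lemma}\label{l-line}
All cells have the same line.
\end{lemma}
\begin{proof}
Suppose not. Choose cells $(\Theta,\alpha_0)$, $(\Theta',\alpha_m)$ with lines $L\neq L'$ and a chain of linked roots $\alpha_0,\dots,\alpha_m$, with $m$ minimal.

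Assume first $m>0$. A scalene triangle in the chain would give a cell and allow us to shorten the chain. So $\alpha_{i-1},\alpha_i$ are the legs of a triangle with base $\delta_i$, and all $\alpha_i$ have the value $u=L\cap L'$. If $\delta_1$ were off $L$, Lemma \ref{l-move} would shorten the chain. So $p(\delta_1)\in L$. Likewise $p(\delta_m)\in L'\sm u$, so $\delta_m$ is off $L$.

Among such chains choose one in which the first base $\delta_{i+1}$ off $L$ comes as early as possible. Write $\alpha_i=ab$, $\alpha_{i-1}=ac$, $\delta_i=bc$ in the $A_3$ generated by the two triangles at $\alpha_i$. There are two cases.
\begin{itemize}
\item If $\alpha_{i+1}=ad$, then $p(cd)$ lies on the line $p(bc)p(bd)$, which misses $u$. So $ac$ and $ad$ are linked, and the chain can be shortened.
\item If $\alpha_{i+1}=bd$, then $p(cd)$ lies on $L$ and on the line through $u$ and $p(ad)$, so $p(cd)=u$. Replacing $\alpha_i$ by $cd$ makes the base $ad$, which is off $L$, come earlier.
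\end{itemize}
Both are contradictions, so $m=0$. Put $\alpha=\alpha_0$ and $u=p(\alpha)=L\cap L'$.

The full roots of $\Theta$ off $u$ generate $\Theta$, and they are off $L'$. Apply their reflections successively to $\alpha$, as long as the value remains $u$. The roots so reached are linked to $\alpha$ within $\Theta$, and by Lemma \ref{l-move} we can carry the cell $\Theta'$ along. By \eqref{e-stable} we can reach a root lying in a triangle $X$ of full roots of $\Theta$ whose other two values are in $L\sm u$. Now do the same inside $\Theta'$, carrying $\Theta$ and $X$ along.

We may thus assume that $\alpha$ lies in triangles $X\subset\Theta$ and $X'\subset\Theta'$ whose other values are in $L\sm u$ and $L'\sm u$ respectively. For $\beta\in X\sm\alpha$ we have $p(s_\beta\alpha)\neq u$, so by Lemma \ref{l-move} $p$ is constant on $G_{\Theta'}\beta$. This orbit contains the sixth root of $\gen{X,X'}$, whose value is therefore in $L\sm u$. By symmetry it is also in $L'\sm u$, a contradiction.
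\end{proof}

Along $K$ the value changes only in scalene triangles. So there is a line $L\supset p(K)$ which is the line of every cell. We need the following consequence.

\begin{lemma}\label{l-bury}
Let $\Theta$ be an irreducible subsystem of rank at most $4$ with a full root $\zeta$ off $L$. Then $M=M_\Theta(K\cap\Theta)$ is proper. In particular $p$ is constant on $G_M\zeta$.
\end{lemma}
\begin{proof}
We may assume that $\Theta$ meets $K$. If $\Theta$ is non-degenerate, it is narrow with a line other than $L$, so $K\cap\Theta\subset\Psi(\Theta)$. If it is degenerate, the roots off $p(\zeta)$ generate a proper module, which contains $K\cap\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-small}]
The roots off $L$ generate $\Delta$. So there are $\alpha\in K$ and $\eta$ off $L$ with $\eta'=s_\eta\alpha\notin K$. The triangle $X_1=\{\alpha,\eta,\eta'\}$ is active at $\eta'$, hence not at $\alpha$. Thus $p(\eta)=p(\eta')=:q\notin L$.

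Let $K'$ be the set of roots joined to $\eta$ by a chain of linked roots, all off $L$. Since $K$ generates, there are $\alpha_1\in K$ and $\beta\in K'$ with $\alpha_1'=s_{\alpha_1}\beta\notin K'$. If $p(\alpha_1')\neq p(\alpha_1)$, then $\alpha_1'$ would be off $L$ and linked to $\beta$. So $X_0=\{\alpha_1,\alpha_1',\beta\}$ has base $\beta$, and its legs are in $K$ and have a value $u\in L$.

For a root $\gamma$ let $Q(\gamma)$ be the set of triangles through $\gamma$ whose other two roots have value $q$. We will show that $|Q|$ is constant on $K$ and that $|Q(\alpha)|>|Q(\alpha_1)|$, which is absurd.

For distinct triangles $Y,Z$ through $\gamma$, say that $Z$ is \emph{constant over} $Y$ if $p$ is constant on the $G_Y$-orbit of $Z\sm\gamma$. For $\gamma'\in Y\sm\gamma$, the reflection in the third root of $Y$ maps the triangles through $\gamma$ bijectively to those through $\gamma'$, and fixes $Y$. We call this \emph{transport} along $Y$. It takes a member of $Q(\gamma)$ that is constant over $Y$ to a member of $Q(\gamma')$.

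\emph{Transport in $K$.} Let $\gamma\in K$, let $Y$ be active at $\gamma$, and let $Z\in Q(\gamma)$. The legs of $Z$ are full in $\gen{Y,Z}$, so $Z$ is constant over $Y$ by Lemma \ref{l-bury}. Hence $|Q|$ is constant on $K$.

\emph{Transport in $K'$.} Let $\gamma\in K'$. Let $X$ be a triangle with base $\gamma$ whose legs are in $K$ and have value $u$, and let $Z\in Q(\gamma)$ be constant over $X$. We claim that these properties of $X$ and $Z$ persist under transport along any triangle $Y$ active at $\gamma$.

First, $X$ is constant over $Y$. Otherwise $\gamma$ would be full in $\gen{X,Y}$, and so would the legs of $X$, contradicting Lemma \ref{l-bury}. Write $\gamma=ab$, $X=abc$, $Y=abd$, so that $ca,cb,cd$ have value $u$. One of $da,db$ has another value, so $cd$ is linked to $ca$ or $cb$. Thus $ca,cb,cd\in K$, and these three roots generate $\gen{X,Y}$.

Next let $\zeta\in Z\sm\gamma$. As $Z$ is constant over $X$ and $q\neq u$, the root $\zeta$ is a leg of a triangle whose base is a leg of $X$. So a module containing $\zeta$ contains $X$, and then $Y$. Hence $\zeta$ is full in $\gen{X,Y,Z}$. By Lemma \ref{l-bury}, $p$ equals $q$ on $G_{X\cup Y}\zeta$. This proves the claim.

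Now transport $Q(\alpha_1)$ along $X_0$ to $\beta$. We obtain $|Q(\alpha_1)|$ members of $Q(\beta)$, all constant over $X=X_0$. Transport them, together with $X$, along a chain in $K'$ from $\beta$ to $\eta$, and finally along $X_1$ to $\alpha$. We obtain $|Q(\alpha_1)|$ members of $Q(\alpha)$ different from $X_1$. But $X_1\in Q(\alpha)$ as well.
\end{proof}

\subsection{Extension of the lift}
\begin{prop}\label{p-E}
Theorem \ref{t-2} holds in type $E$.
\end{prop}
\begin{proof}
Irreducible subsystems of rank at most $5$ have type $A$ or $D$. By Proposition \ref{p-small} and Lemma \ref{l-tet} there is a tetrahedron $T$ with $M_\Delta(T)=\Delta$. Fix an injective lift on $T$. Let $\cB$ be the set of roots on whose $G_T$-orbit $p$ is not constant; it contains $T$.

If $\Theta\supset T$ has rank at most $5$, then $M_\Theta(T)$ is irreducible and wide. By Lemma \ref{l-tet}(i):
\begin{equation}\label{e-B}
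\text{the roots of $M_\Theta(T)$ not orthogonal to $T$ are exactly those of $\cB\cap\Theta$.}
\end{equation}
These roots generate $M_\Theta(T)$. Taking $\Theta=\gen{T,X}$, we see that a triangle $X$ active at a root of $\cB$ lies in $\gen\cB$. So $\gen\cB$ is a module, and $\cB$ generates $\Delta$.

\emph{Step 1: $T$ lies in no subsystem $D\cong D_4$ with an injective folded lift.} Suppose it does, and let $e_1,\dots,e_4$ be the corresponding coordinates. The values on $D$ are the vertices of a complete quadrilateral. A root outside $D$ projects to $0$, $\pm e_i$ or $\frac12(\pm1,\pm1,\pm1,\pm1)$ in the span of $D$. Half-integral projections do occur, since every $D_4$ in $\Delta$ lies in an $E_6$.

If $\beta$ has half-integral projection, then $\gen{D,\beta}$ has type $D_5$. In its standard coordinates the lines $L_{12},L_{13},L_{14}$ of $D$ are the three diagonals of the quadrilateral, which are not concurrent. By Lemma \ref{l-tw}(ii), $\beta\notin\cB$. So $\cB$ lies in the proper subsystem of roots with integral projection, a contradiction.

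By Lemma \ref{l-tet}(ii), the lift on $T$ therefore extends uniquely to each subsystem generated by $T$ and at most two roots of $\cB$. These extensions define $\varphi(\omega)\in p(\omega)$ for $\omega\in\cB$, additively on the triangles contained in $\cB$.

We also need a remark. Take two triangles through a root $\eta\perp T$, neither orthogonal to $T$. Their other roots project to $\pm\lambda$ and $\pm\mu$ in the span of $T$. Moving one triangle by $G_T$, we can arrange $\lambda\neq\pm\mu$, and then the sixth root is not orthogonal to $T$.

\emph{Step 2: every root not orthogonal to $T$ is in $\cB$.} Let $\cB'$ be the set of exceptions. By \eqref{e-B}, no triangle has two roots in $\cB$ and one in $\cB'$. Let $\cB''$ be the set of roots $\eta\perp T$ lying in a triangle $\{\eta,\omega,\zeta\}$ with $\omega\in\cB$, $\zeta\in\cB'$.

Such an $\eta$ lies in no triangle $\{\eta,\omega_1,\omega_2\}$ with $\omega_1,\omega_2\in\cB$. Otherwise the remark would give a sixth root $\sigma$ not orthogonal to $T$, with triangles $\{\sigma,\omega,\omega_1\}$ and $\{\sigma,\zeta,\omega_2\}$. The first forces $\sigma\in\cB$, and the second then forces $\zeta\in\cB$. It follows that $\cB'\cup\cB''$ is stable under the reflections in $\cB$. By \eqref{e-stable} it is empty.

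\emph{Step 3: roots orthogonal to $T$.} A root $\eta\perp T$ is adjacent to some root of $\cB$, so $\eta=\omega_1+\omega_2$ with $\omega_i\in\cB$. Put $\varphi(\eta)=\varphi(\omega_1)+\varphi(\omega_2)$. The lift on $\gen{T,\omega_1,\omega_2}$ shows that this vector lies in $p(\eta)$ and does not change when the decomposition is moved by $G_T$. If also $\eta=\omega_3+\omega_4$, we may thus assume by the remark that $\omega_1-\omega_3=\omega_4-\omega_2$ is a root in $\cB$. So $\varphi(\eta)$ is well defined.

Finally, let $\eta=\eta_1+\eta_2$ with all three roots orthogonal to $T$. Choose $\omega\in\cB$ with $\omega-\eta$ a root. Then $\omega-\eta_1$, say, is a root, and
\[
\varphi(\eta_1)+\varphi(\eta_2)=\varphi(\omega)-\varphi(\omega-\eta_1)+\varphi(\omega-\eta_1)-\varphi(\omega-\eta)=\varphi(\eta).
\]
So $\varphi$ is odd and additive on all triangles. By induction on the height, it is the restriction of a linear map.
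\end{proof}

\section{The non-simply laced case}\label{sec-5}
In rank two no configuration is wide. For $\Delta=B_n,F_4,H_3,H_4$ we use the standard foldings of $\tilde\Delta=A_{2n},E_6,D_6,E_8$ respectively (for type $H$ see \cite{MP}). In each case $G$ embeds in the Weyl group of $\tilde\Delta$, and there is a $G$-equivariant linear map $\pi$ sending each root of $\tilde\Delta$ to a nonzero multiple of a root of $\Delta$. The induced map $\tilde\Delta\to\Delta$ is onto, and $s_\alpha$ is a product of reflections in roots over $\alpha$.

Let $p$ be a wide configuration on $\Delta$. Its pull-back $\tilde p$ is a configuration on $\tilde\Delta$. For any line $L$, the group generated by the roots of $\tilde\Delta$ off $L$ contains $G$, and every root of $\tilde\Delta$ is $G$-conjugate to one of these roots. So $\tilde p$ is wide. It has a nonzero lift $\varphi$, of rank at least $3$, which is unique up to a scalar if it is standard.

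\subsection{Type $B_n$}
Here $\tilde\Delta$ is the complete graph $\Gamma$ on $0,\pm1,\dots,\pm n$. The edge $ab$ maps to $e_a-e_b$, with $e_0=0$ and $e_{-a}=-e_a$. Let $(v_a)$ be the lift, with $\sum v_a=0$. Uniqueness gives $v_{-a}=\epsilon v_a$ with $\epsilon=\pm1$. Then $e_i\mapsto v_i-v_0$ is a lift of $p$, standard for $\epsilon=-1$ and folded for $\epsilon=1$.

\subsection{Type $F_4$}
The map $\pi$ is the projection onto the fixed space of the diagram automorphism $\sigma$ of $E_6$. By uniqueness $\varphi\circ\sigma=\pm\varphi$. The $(-1)$-eigenspace of $\sigma$ has dimension two, so the sign is $+$. Thus $\varphi$ factors through $\pi$ and gives a standard lift.

\subsection{Types $H_3$ and $H_4$}
Let $\tau=(1+\sqrt5)/2$ and let $\Lambda$ be the $\mathbb Z[\tau]$-span of $\Delta$. Then $\tilde\Delta=\Delta\cup\tau\Delta$, with root lattice $\Lambda$.

Suppose that $\varphi$ is standard. Both $\varphi(\alpha)$ and $\varphi(\tau\alpha)$ lie in $p(\alpha)$, and $\tau^2=\tau+1$. So $\varphi\circ\tau$ is again a lift, and $\varphi\circ\tau=\lambda\varphi$ with $\lambda=(1\pm\sqrt5)/2$. Hence $\varphi$ gives a lift of $p$ in the standard or in the conjugate model.

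It remains to exclude a folded lift $(v_i)_{i=1}^6$ on $D_6$. A pencil of $H_3$ with five roots pulls back to a subsystem $A_4$ with collinear values. So five of the $v_i$ lie in an affine plane. The group $G$ acts irreducibly on $\Lambda\otimes\mathbb Q$, hence transitively on the six indices. So any five of the $v_i$ are coplanar, contradicting $\operatorname{rank}\varphi\geq3$.

This completes the proof of Theorems \ref{t-2} and \ref{t-1}.

\section{Principal and non-principal Gaudin subalgebras}\label{sec-6}
\subsection{Regular subalgebras}
\begin{proof}[Proof of Theorem \ref{t-reg}]
Apply Theorem \ref{t-1}. If $\Psi\neq\emptyset$, there are non-orthogonal roots $\alpha\in\Psi$ and $\beta\notin\Psi$, and every element of $\fa$ takes equal values at $\beta$ and $s_\alpha\beta$. So $\Psi=\emptyset$. A layer of kind (P) is too small, and a folded layer is not regular. This proves the first assertion.

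The remaining layers over $\emptyset$ are regular, and regularity is an open condition. The conjugate forms again define a Coxeter arrangement of the same type, so by \cite{AFV2} each family has closure isomorphic to $\bar{\mathcal M}_\Delta$. In type $H$ the two families are disjoint, because they give different, conjugate cross-ratios on a pencil with five roots. The theorem follows.
\end{proof}

\subsection{The maximal dimension}
\begin{proof}[Proof of Theorem \ref{t-dim}]
The number $d(\Delta)$ is the largest number of colours in a colouring of $\Delta$ with at most two colours on each pencil. Indeed, the indicator functions of the colours commute by Lemma \ref{l-comm}. Conversely, given a configuration, choose a complete flag of subspaces spanned by its values, and colour each root by the first subspace containing its value.

Regard such a colouring as a configuration whose distinct values are independent. It is not wide, since a wide configuration, or its pull-back, contains a tetrahedron and so has three distinct collinear values. Hence at most two colours occur outside some proper module $\Psi$.

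Let $M\supset\Psi$ be a maximal proper subsystem. There are at most $d(M)+2$ colours, and at most $d(M)+1$ if $M\neq\Psi$. The latter bound also holds if $M$ is \emph{tight}, meaning that a function constant on $X\sm M$ for all pencils $X$ meeting $M$ is constant on $\Delta\sm M$. In the other direction, $d(\Delta)\geq d(M)+1$ if $M$ contains every pencil that it meets twice. This holds for all $M$ in types $D$, $E$, $H$, and for $A_2^2\subset F_4$.

The maximal proper subsystems are listed below, see \cite{DPR}. We compute $d(M)$ by induction, using additivity over components and the known values $d(A_n)=d(B_n)=n$, $d(I_2(m))=2$. The formula for $D_n$ also holds for $D_1=\emptyset$, $D_2=A_1^2$ and $D_3=A_3$.
\[
\begin{array}{c|l|l}
\Delta&\text{tight }M\ (d(M))&\text{remaining }M\ (d(M))\\ \hline
D_n&A_{n-1}\ (n-1),\ D_kD_{n-k}\ (n-2+\lfloor\frac k2\rfloor+\lfloor\frac{n-k}2\rfloor)&\\
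E_6&D_5,\ A_5A_1,\ A_2^3\ (6)&\\
E_7&D_6A_1\ (9)&E_6,\ A_7,\ A_5A_2\ (7)\\
E_8&D_8,\ E_7A_1\ (11)&A_8,\ A_4^2\ (8),\ E_6A_2\ (9)\\
F_4&B_4,\ C_4,\ A_2^2\ (4)&\\
H_3&A_1^3\ (3)&A_2,\ I_2(5)\ (2)\\
H_4&H_3A_1,\ D_4\ (5)&A_4,\ A_2^2,\ I_2(5)^2\ (4)
\end{array}
\]
The table gives the stated values once tightness is checked. The group $G_M$ is transitive on $\Delta\sm M$, except in the following cases.

For $A_2^2\subset F_4$ there is one long and one short orbit. A pencil of type $B_2$ through a root of $M$ meets both.

For $A_1^3\subset H_3$ the three orbits are the cyclic shifts of $\frac12(\pm\tau,\pm1,\pm\tau^{-1})$. A five-root pencil through $e_i$ meets the two orbits with $i$-th coordinate $\pm\tau/2$ and $\pm\tau^{-1}/2$. So all three are joined.

In $H_4$, with the usual coordinates, take $H_3A_1=e_1^\perp\cup\{e_1\}$ and $D_4=\{e_i,\frac12(\pm1,\pm1,\pm1,\pm1)\}$. Both meet the subsystem $e_2^\perp\cong H_3$ in $A_1^3$, and every $G_M$-orbit in $\Delta\sm M$ meets $e_2^\perp$. So the previous case applies.
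\end{proof}

\subsection{Gaudin subalgebras of type $B_n$}
Write $r_i,t_{ij},s_{ij}$ for the generators attached to $e_i$, $e_i-e_j$, $e_i+e_j$. We regard functions on $B_n$ as functions on the edges of the graph $\Gamma$ of Section \ref{sec-5}. Any three roots of a pencil of type $B_2$ form a triangle of $\Gamma$, so commutativity can be tested on the triangles of $\Gamma$.

Consider a partition of the vertices of $\Gamma$ that is invariant under $a\mapsto-a$. It consists of a \emph{central} part containing $0$, and of $m$ further \emph{blocks}, each either a pair of opposite parts $I,-I$ or a symmetric part $J=-J$. Take a function on $B_m$ with equal coefficients of $t_{kl}$ and $s_{kl}$ whenever block $k$ is symmetric. Its \emph{inflation} takes the corresponding value on each edge between different parts. It equals the coefficient of $r_k$ inside a symmetric block $k$, and vanishes inside all other parts.

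\emph{Doubling} is the map $t_{0k}\mapsto r_k$, $t_{kl}\mapsto t_{kl}+s_{kl}$ from type $A_m$ to type $B_m$. Call a subspace $\fn$ of the span of the $t_{ij},s_{ij}$ \emph{neutral} if $\fn\oplus\mathbb CC_\Delta$ is a Gaudin subalgebra. Gaudin subalgebras of type $A$ are known by \cite{AFV1}, and those of type $B_2$ are all the planes containing $C_\Delta$. So the following recursion gives all Gaudin subalgebras of type $B_n$.

\begin{prop}\label{p-B}
\emph{(a)} The Gaudin subalgebras of type $B_n$ are exactly the following direct sums, attached to invariant partitions with $m\geq1$. The summands are a Gaudin subalgebra of type $B$ on the central part, one of type $A$ on each pair $\pm I$, a neutral subspace on each symmetric block, and the inflation of a Gaudin subalgebra $\fb$ of type $B_m$. Here either $\fb$ is doubled, or there is no symmetric block and $\fb$ is principal or $m=2$.

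\emph{(b)} The neutral subspaces are exactly the following, attached to invariant partitions of $\Gamma\sm0$:
\begin{enumerate}
\item for a single pair $\pm I$, a Gaudin subalgebra of type $A$ on $I$;
\item for two pairs $\pm I,\pm I'$, the sum of Gaudin subalgebras of type $A$ on $I$ and on $I'$ and the inflation of a line in $\mathrm{span}(t_{12},s_{12})$;
\item for $m\geq2$ symmetric blocks, the sum of neutral subspaces on the blocks and the inflation of a doubled Gaudin subalgebra of type $A_{m-1}$ on the indices $1,\dots,m$.
\end{enumerate}
\end{prop}
\begin{proof}
A triangle of $\Gamma$ lies in one part, or meets three parts, or has two edges on which every summand takes equal values. In each case the listed spaces satisfy Lemma \ref{l-comm}, and they have the right dimension.

(a) Let $\fa$ be a Gaudin subalgebra. It contains $C_\Delta$, because $d(B_n)=n$. If $\tilde p$ is wide, partition $\Gamma$ into the fibres of the lift $v$. Otherwise take the components of a disconnected graph of edges off a line $L$. In both cases the partition is invariant and $\tilde p$ is constant between any two parts.

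So $\fa$ lies in the direct sum of the inflation of an abelian subalgebra $\fb$ of type $B_m$, of its restrictions to the central part and to the sets $I$, and of the subspaces of its restrictions to the symmetric blocks $J$ that vanish on the $r_j$. These have dimensions at most $m$, the rank of the central part, $|I|-1$ and $|J|/2-1$. The bounds add up to $n$, so all are attained and $\fa$ is the whole sum.

In the wide case $\fb$ is principal or doubled, according to $\epsilon$. Otherwise $m=\dim\fb\leq2$, and $\fb$ is doubled if $m=1$ or if there is a symmetric block.

(b) Apply the same argument to $\fn\oplus\mathbb CC_\Delta$ on $\Gamma\sm0$, where all edges $(a,-a)$ have the same value $\rho$. If all parts are symmetric, the dimension count gives (3). This covers the wide case, since $v_{-a}=-v_a$ would put all $v_a$ in $\rho$.

Otherwise there is a pair $\pm I$, and $\rho\in L$. Then $\fn$ has dimension at most one on the edges between parts, and the count gives $m\leq2$. We obtain (1), or (2), or one pair and one symmetric block. In the last case we merge $I$ and $-I$ and obtain (3).
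\end{proof}

\begin{remark}
For $n=3$ put $c_{ij}=r_i+r_j+t_{ij}+s_{ij}$. The cases of Proposition \ref{p-B} are covered by seventeen distinct irreducible surfaces, which are thus the components of the Gaudin variety:
\begin{itemize}
\item the principal family and the doubled family;
\item twelve planes, each formed by the Gaudin subalgebras that contain a given one of the nine generators or of the three $c_{ij}$;
\item three copies of $\mathbb P^1\times\mathbb P^1$, formed by the spaces
\[
\mathrm{span}(C_\Delta,\ xr_k+yc_{ij},\ x't_{ij}+y's_{ij}),\qquad\{i,j,k\}=\{1,2,3\}.
\]
\end{itemize}
This corrects the list of eight components in the arXiv version of \cite{AFV2}. There the nine planes attached to generators are missing, and each $\mathbb P^1\times\mathbb P^1$ is represented only by its line $x=y$.
\end{remark}

\end{document}
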